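\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Online Contract Selection in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker sees $n$ prices one at a time and must keep every period covered by a contract, paying the current price times the chosen duration. Contracts are either queued (the \emph{deferred model}) or start at once and may overlap (the \emph{concurrent model}). Chi and Perez-Salazar studied both models with i.i.d.\ prices. They showed that no constant competitive ratio is possible for independent, non-identical prices in a fixed order, and asked whether one is possible in random order.

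We answer this question and find the optimal constants. For arbitrary independent prices in random order, the optimal competitive ratio converges to $2$ in the deferred model and to $e$ in the concurrent model. Both lower bounds come from i.i.d.\ instances, so random order is asymptotically no harder than the i.i.d.\ setting. The concurrent guarantee improves on the published i.i.d.\ bound of $4.179$. We also prove that the i.i.d.\ deferred ratio is at most $2$ for every $n$, which corrects the previously reported limit of $2.472$.
\end{abstract}

\section{Introduction}

A firm that needs uninterrupted service must keep signing contracts while prices fluctuate. A long contract buys time to wait for a better offer, but commits the firm to today's price. \citet{Disser} introduced an online model of this trade-off, and \citet{CPS} studied it in two variants. In \emph{Online Selection with Deferred Contracts} (OSDC), a new contract begins when the existing ones end. In \emph{Online Selection with Concurrent Contracts} (OSCC), it begins immediately, so overlapping coverage is wasted. An algorithm is compared with an offline solution that knows all prices.

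The guarantees in both papers require independent and identically distributed (i.i.d.)\ prices. For OSDC, \citet{CPS} characterize the optimal ratio by a recurrence and report that it tends to $2.472$. For OSCC, they lower the bound $6.052$ of \citet{Disser} to $4.179$ as $n\to\infty$. They also show that the ratio is unbounded for non-identical distributions in a fixed order, and leave open whether it is finite in random order or in an order chosen by the algorithm.

\paragraph{Summary of our results.} For independent prices from arbitrary known distributions, arriving in uniformly random order, we prove that the optimal competitive ratios satisfy
\[
\lim_{n\to\infty}R_n^{D}=2\quad\text{for OSDC},\qquad\qquad \lim_{n\to\infty}R_n^{C}=e\quad\text{for OSCC}.
\]
The limits are the same for i.i.d.\ prices. In particular, the reported value $2.472$ is incorrect; Remark~\ref{rem:error} locates the discrepancy. Table~\ref{tab} compares the bounds.

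\begin{table}[h]\small\centering
\begin{tabular}{|l|c|c|c|c|}\hline
&\multicolumn{2}{c|}{OSDC}&\multicolumn{2}{c|}{OSCC}\\\cline{2-5}
& i.i.d. & random order & i.i.d. & random order\\\hline
Our results & $2$ & $2$ & $e$ & $e$\\\hline
\citet{CPS} & $2.472$ (reported) & open & $\le4.179$ & open\\\hline
\citet{Disser} & $\ge 2$ (implicit) & -- & $[2.148,\,6.052]$ & --\\\hline
\end{tabular}
\caption{Optimal competitive ratios as $n\to\infty$.}\label{tab}
\end{table}

\subsection{Problem Formulation}

An instance consists of known CDFs $F_1,\dots,F_n$ on $[0,\infty)$ with finite means. Item $i$ has price $X_i\sim F_i$, and the prices are independent. At step $t$ the algorithm sees $X_{\pi(t)}$, where $\pi$ is an independent uniform permutation, and chooses an integer length $T_t\ge0$. OSDC requires $T_1+\dots+T_t\ge t$ for all $t$. OSCC requires $\max_{j\le t}(j+T_j)>t$ for all $t$. In both models the expected online and offline costs are
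\[
\ALG_n=\E\Big[\sum_{t=1}^nT_tX_{\pi(t)}\Big],\qquad \OPT_n=\E\Big[\sum_{t=1}^n\min_{j\le t}X_{\pi(j)}\Big].
\]
For $\mathcal M\in\{D,C\}$ (deferred or concurrent), let $R_n^{\mathcal M}$ be the supremum, over instances with $\OPT_n>0$, of the best achievable ratio $\ALG_n/\OPT_n$. Let $\bar R_n^{\mathcal M}\le R_n^{\mathcal M}$ be the supremum over i.i.d.\ instances. One-step contracts give $R_n^{\mathcal M}\le n$, so a finite limit yields a constant bound for all $n$.

Our results hold whether or not the label $\pi(t)$ is revealed. Our algorithms are randomized, but on a given instance their random choices can be fixed without increasing the expected cost.

\subsection{Overview of Our Contributions}

Replacing each $F_i$ by the average distribution can increase $\OPT_n$ by a constant factor. Sharp constants therefore require an analysis that uses the dependence between arrivals.

\paragraph{Tight competitive ratio for OSDC.} We use the decomposition of \citet{CPS} into one single-selection problem per step, and choose thresholds that prescribe the probability of not having stopped. Having not stopped makes it more likely that cheap items are still to come. This gain, together with the saving from the finite horizon, compensates for the smaller offline cost (Section~\ref{sec:osdc}).

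\paragraph{Tight competitive ratio for OSCC.} Here a purchase can cause a better item to be rejected later, so there is no pathwise monotonicity. We prove a substitute in expectation by rearranging blocks of the arrival sequence. It implies that, while coverage is low, cheap items arrive at a rate close to the inverse of their expected waiting time (Section~\ref{sec:alg}). We solve a one-dimensional control problem with these rates and bound its value by an explicit flow (Section~\ref{sec:upper}). Away from the shortest and longest contracts, this flow follows a simple rule: accept a price when the remaining coverage is shorter than the expected wait for a better one, and buy $e$ times that wait. Section~\ref{sec:lower} gives the matching lower bound and treats free order.

\subsection{Related Work}

\textbf{Prophet inequalities.} For maximization with one selection, the optimal i.i.d.\ ratio is about $0.745$ \citep{HK,CFHOV}. The random-order model of \citet{EHLM} is strictly harder \citep{CSZ}, in contrast to our results. For minimization there is no constant ratio even with i.i.d.\ values \citep{EHLM,LM}. \citet{ABF} recover one in random order by allowing several choices.

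\textbf{Problems over time.} Besides the two papers above, the closest work concerns the i.i.d.\ maximization counterpart \citep{APS,PV}.

\textbf{Techniques.} We compare costs quantile by quantile, as in \citet{PV} and \citet{CPS}. Virtual arrival times are standard \citep{EHKS}, and our OSDC thresholds are related to the blind strategies of \citet{CSZ}. The block rearrangements are in the spirit of optional-shift properties of exchangeable processes \citep{Kal}.

\section{Preliminaries}\label{sec:prelim}

Let $\bar F=\frac1n\sum_iF_i$ and $h(u)=\inf\{x\ge0:\bar F(x)\ge u\}$. The \emph{quantile} $U_i$ of item $i$ is drawn uniformly from $[\bar F(X_i-),\bar F(X_i)]$. The $U_i$ are independent, $X_i=h(U_i)$ almost surely, and $p_i(u)=\Prob[U_i\le u]$ satisfies $\sum_ip_i(u)=nu$.

At \emph{level} $v\in[0,1]$, an item is \emph{cheap} if its quantile is at most $v$, and \emph{expensive} otherwise. Write $h(u)=\int_{[0,u)}\dd h$. If $A(v)$ is the expected total length that an algorithm buys from expensive items, then its cost is $\int A\dd h$. Let $K_v$ be the number of cheap items, and set
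\[
w(v)=\E\frac1{K_v+1}=\int_0^1\prod_i(1-sp_i(v))\dd s,\qquad m(v)=(n+1)w(v)-1 .
\]
The function $w$ decreases continuously and strictly from $1$ to $1/(n+1)$.

\begin{lemma}\label{lm:opt}
We have $\OPT_n=\int m\dd h$. Moreover, $\frac1{nv+1}\le w(v)\le\frac1{nv}$ and $m(v)\ge\frac{n(1-v)}{nv+1}$.
\end{lemma}
\begin{proof}
The offline solution uses expensive items exactly until the first cheap one arrives. Given $K_v$, this lasts $(n-K_v)/(K_v+1)$ steps on average. The bounds follow from Jensen's inequality and $1-x\le e^{-x}$.
\end{proof}

When the level is fixed we write $p_i=p_i(v)$, $\lambda=nv$ and $\nu=1/w(v)$, and we let $\nu_i$ be the value of $\nu$ after deleting item $i$. The next lemma measures the gap in Jensen's inequality. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lm:weights}
There are numbers $\omega_i\ge p_i/(\nu_i+1-p_i)$ with $\sum_i\omega_i\le1$ and $\sum_i(1-p_i)\omega_i=\lambda+1-\nu$. Moreover, $(1-p_i/2)\nu\le\nu_i\le\lambda+1$.
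\end{lemma}

Our algorithms draw $n$ uniform points in $[0,1]$ in advance and assign the $t$-th smallest to step $t$ as its \emph{time}. The items then have independent uniform arrival times, and $w(v)$ is the expected time until the first cheap arrival, capped at $1$. Constants in $O(\cdot)$ are absolute, and $n$ is assumed large in asymptotic statements.

\section{Optimal Competitive Ratio for OSDC}\label{sec:osdc}

\begin{theorem}\label{thm:D}
We have $R_n^D\le2+O(n^{-1/4})$, and $\bar R_n^D\le2$ for every $n$. Both sequences converge to $2$.
\end{theorem}

We use the reduction in \citet[Section 3.1]{CPS}. Given, for each $t$, a stopping rule that selects one of the first $t$ arrivals, let $T_j$ be the number of rules selecting the $j$-th arrival. This is a feasible OSDC algorithm whose cost is the sum of the selected prices. Conversely, in any algorithm the contract covering step $t$ is selected by such a rule.

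\subsection{I.I.D.\ Prices}

\begin{proposition}\label{prop:iid}
$\bar R_n^D\le2$ for every $n$, and $\bar R_n^D\to2$.
\end{proposition}
\begin{proof}
Let each rule accept a quantile of at most $q_r=2/(r+1)$ when $r$ observations remain, including the current one. Fix $v\in(0,1)$, and let $g_t$ be the probability that the rule for step $t$ selects an expensive item. This rule reaches stage $r\le t$ with probability $r(r+1)/(t(t+1))$, and these probabilities sum to $r+1$ over $t\ge r$. If $\rho\ge1$ is the last index with $q_\rho>v$, then
\[
\sum_{t\ge1}g_t=\sum_{r=1}^\rho\big(2-(r+1)v\big)\le2\rho-\frac{(\rho+1)^2v}2\le\frac2v-2=2\sum_{t\ge1}(1-v)^t .
\]
Also, $g_{t+1}=(q_{t+1}-v)_++(1-q_{t+1})g_t\ge(1-v)g_t$. Thus $g_t/(1-v)^t$ is nondecreasing, and the inequality passes to partial sums: $A(v)\le2\sum_{t\le n}(1-v)^t=2m(v)$. The case $v=0$ is trivial.

The lower bound is the one in \citet{Disser}. For uniform prices the optimal stopping values satisfy $d_1=1/2$ and $d_{t+1}=d_t-d_t^2/2$, so $d_t\sim2/t$ \citep{Moser}. On the other hand, $\OPT_n=\sum_{t\le n}1/(t+1)$.
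\end{proof}

\begin{remark}\label{rem:error}
Proposition~\ref{prop:iid} contradicts Proposition 3.1 of \citet{CPS}. In their notation, $2.472$ comes from a differential equation for the scaled quantiles $n\varepsilon_j$, with a boundary condition that amounts to $n\varepsilon_n\to0$. The justification given addresses only $\varepsilon_n\to0$. In fact, $n\varepsilon_n\to0$ would force $\zeta_n\to1$ in the formula for $\zeta_n$ in their Theorem 1. The issue concerns the passage to the limit; we make no claim against their recurrence for finite $n$.
\end{remark}

\subsection{Random Order}

Let $\kappa=2/n$. For a step with time $d<1$, put $t=d+\kappa$ and define a threshold $\theta(s)$ on $[0,d]$ by
\begin{equation}\label{eq:threshold}
\sum_i\frac{p_i(\theta(s))}{1-\alpha_i(s)}=\frac2{t-s},\qquad \alpha_i(s)=\int_0^sp_i(\theta(x))\dd x .
\end{equation}
As a function of $\theta(s)\in[0,1]$, the sum starts at $0$ and has slope at least $n$, while $2/(t-s)\le n$. Hence $\theta(s)$ is a Lipschitz function of $s$ and $(\alpha_i(s))_i\in[0,d]^n$, and the system has a unique solution. The rule for this step selects the first item that arrives at a time $s<d$ with quantile at most $\theta(s)$. If there is none, it selects the item arriving at $d$.

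We first analyze the threshold for a fixed $d$, with all $n$ arrival times independent and uniform. By \eqref{eq:threshold}, nothing is accepted before $s$ with probability $\prod_i(1-\alpha_i(s))=(t-s)^2/t^2$. At level $v$, an expensive item is therefore accepted before $d$ with probability
\begin{equation}\label{eq:Pd}
P_d=\int_0^d\frac{(t-s)^2}{t^2}\Big(\frac2{t-s}-H(s)\Big)_+\dd s,\qquad\text{where } H(s)=\sum_i\frac{p_i}{1-\alpha_i(s)}\ge\lambda .
\end{equation}

\begin{lemma}\label{lm:Pd}
The following hold.
\begin{enumerate}
\item[(i)] $n\int_0^1P_d\dd d\le2(1-v)^2/v$ and $P_d\le2\kappa^2(1-v)^2/(vt)^2$.
\item[(ii)] If $v\le1/2$, then $\int_0^{1-\kappa}P_d\dd d\le2w(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Substituting $r=t-s$ gives $P_d\le t^{-2}\int_\kappa^t r(2-\lambda r)_+\dd r$. Integrating over $t\ge r$ yields at most $\int_\kappa^\infty(2-\lambda r)_+\dd r=2(1-v)^2/\lambda$. For the second bound, the integrand vanishes beyond $\kappa/v$ and is at most $2\kappa(1-v)/v$.

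(ii) Let $\sigma=\sum_ip_i^2\le\lambda$. Since $t\le1$, $\alpha_i'\le1$ and $\alpha_i(s)\le s$, each function $(t-s)/(1-\alpha_i(s))$ is nonincreasing. So the integrand in \eqref{eq:Pd} is positive on an interval with endpoints $s_0$ and $d$, or nowhere. On that interval $\theta(s)>v$. Hence $\alpha_i(s)\ge p_i(s-s_0)$ and $H(s)\ge\lambda+\sigma(s-s_0)$. With $\rho=t-s_0$,
\[
t^2P_d\le\int_0^\rho\big(2r-r^2(\lambda+\sigma(\rho-r))\big)\dd r=\rho^2-\frac{\lambda\rho^3}3-\frac{\sigma\rho^4}{12}=:\varphi(\rho).
\]
We have added the range $r<\kappa$, where the integrand is nonnegative because $v\le1/2$.

The function $\varphi$ is unimodal, and its maximizer $x$ on $[0,1]$ satisfies $\lambda x\le2$. Therefore
\[
\int_0^{1-\kappa}P_d\dd d\le\int_0^1\frac{\varphi(\min\{t,x\})}{t^2}\dd t=2x-x^2-\lambda M_1-\sigma M_2,
\]
where $M_1=x^2/2-x^3/3$ and $M_2=x^3/9-x^4/12$. Let $M=M_1+M_2$. From $M_2\le2xM_1/9$ and $(\lambda+1)x\le3$ we get $M_2\le M/(\lambda+2)$. Lemma~\ref{lm:weights} gives $\lambda+1-\nu\ge(\lambda-\sigma)/(\lambda+2)$, so
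\[
\lambda M_1+\sigma M_2=\lambda M-(\lambda-\sigma)M_2\ge(\nu-1)M .
\]
Finally,
\[
(2x-x^2+M)^2-8M=x^3\Big(-\frac29+\frac x{36}-\frac{x^2}9+\frac{43x^3}{324}+\frac{x^4}{27}+\frac{x^5}{144}\Big)\le0,
\]
because the positive coefficients sum to less than $2/9$. The integral is thus at most $\sqrt{8M}-\nu M\le2/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Proposition~\ref{prop:iid}, it suffices to show that $A(v)\le(2+O(n^{-1/4}))m(v)$. Condition on item $j$ arriving at time $d$. The rule for its step then faces only the other items. In the experiment behind \eqref{eq:Pd}, item $j$ fails to qualify with probability $1-\alpha_j(d)$, independently of the others. So deleting $j$ multiplies the probability of each outcome by at most $\beta_j=1/(1-\alpha_j(d))\le1/(1-d)$, and
\[
A(v)\le\sum_j\int_0^1\min\{1,\beta_jP_d\}\dd d+\sum_j(1-p_j)\int_0^1\min\Big\{1,\frac{\kappa^2}{(d+\kappa)^2(1-d)}\Big\}\dd d .
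\]
The last integral is at most $\kappa+O(\kappa^2\ln n)$, and $\kappa\sum_j(1-p_j)=2(1-v)$.

We split the first term at $d=1-n^{-1/2}$. Below this point, $\sum_j\alpha_j(d)\le2\ln(t/\kappa)$ gives $\sum_j\beta_j\le n+O(\sqrt n\ln n)$. Above it, we bound the minimum either by $1$ or by $\sqrt{P_d/(1-d)}$. By Lemmas~\ref{lm:Pd}(i) and~\ref{lm:opt}, this part is $O(n^{-1/4})\min\{n,(1-v)/v\}=O(n^{-1/4})m(v)$. Hence
\[
A(v)\le\big(1+O(n^{-1/4})\big)\Big[n\int_0^1P_d\dd d+2(1-v)\Big]+O(n^{-1/4})m(v).
\]
If $\lambda\ge\sqrt n$, Lemma~\ref{lm:Pd}(i) bounds the bracket by $2(1-v)/v\le2(1+n^{-1/2})m(v)$. If $\lambda<\sqrt n$, Lemma~\ref{lm:Pd}(ii) bounds it by $2nw(v)+4\le2m(v)+6$, and $m(v)\ge\sqrt n-2$.
\end{proof}

\section{Algorithm for OSCC}\label{sec:alg}

We design the main part of the algorithm in continuous time and return to discrete steps in Section~\ref{sec:upper}. The \emph{state} $Y_s\in[0,\infty]$ is the remaining coverage at time $s$. Between purchases it decreases at unit speed, stopping at $0$.

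A \emph{stationary policy} is a pair of nonincreasing functions $a\le\ell$ of the quantile, possibly infinite. An item of quantile $u$ is accepted if the state is at most $a(u)$, and the state then jumps to $\ell(u)$. A level $v$ and a number $b\in[0,\infty)$ are \emph{compatible} if $a(u)\ge b$ for $u\le v$ and $a(u)\le b$ for $u>v$. Given such a pair, we call a time \emph{low} if the state is at most $b$. Cheap items are always accepted at low times, and expensive items are accepted only at low times.

\subsection{Cheap Arrivals at Low Times}

For a Poisson stream, the expected number of cheap arrivals at low times would be exactly $\lambda$ times the expected amount of low time. The following is our replacement for this identity.

\begin{proposition}\label{prop:rate}
Fix a stationary policy, an initial state, and a compatible pair $(v,b)$ with $\nu>2$. Let $L$ be the expected amount of low time in $[0,1]$, and $G$ the expected number of cheap arrivals at low times. Then $G\ge(\nu-1-1/\nu)L$.
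\end{proposition}

We first bound the effect of one purchase on future low time. Let $\ell_*=\ell(v)\ge b$. Cheap items have lengths at least $\ell_*$, and expensive items have lengths at most $\ell_*$.

\begin{lemma}\label{lm:mono}
Consider any finite set of items with fixed quantiles and independent uniform arrival times in an interval. Let $L(r)$ be the expected low time from initial state $r$. Let $D$ be the expected time until the first cheap arrival or the end of the interval.
\begin{enumerate}
\item[(i)] If $r'\ge\max\{r,\ell_*\}$, then $L(r')\le L(r)$.
\item[(ii)] If $r\le\ell_*$, then $L(r')\le L(r)+D$ for every $r'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the interval be $[0,1]$ and the items $1,\dots,n$, with lengths $\ell_1,\dots,\ell_n$. We end the process at the arrival of an extra item $0$, whose time $\tau_0$ is uniform on $[1-\eta,1]$ with density $f$. This changes each quantity by at most $\eta$, and we let $\eta\to0$ at the end.

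\emph{Step 1: Histories commute.} A \emph{history} consists of a duration $t$, a set $J$ of items, and their arrival times in $[0,t]$. Item $0$ can appear only at the end. For $t<1$, the probability density of a history is
\[
W(t,J)=(1-t)^{n-|J\setminus\{0\}|}\cdot\begin{cases}\Prob[\tau_0>t]&\text{if }0\notin J,\\ f(t)&\text{if }0\in J,\end{cases}
\]
and we put $W=0$ for $t\ge1$. The density depends only on $(t,J)$. We therefore encode a family of histories by a measure $\mu$ on pairs $(t,J)$, namely the image of Lebesgue measure on its free parameters. We use two kinds of families.
\begin{itemize}
\item For a stopping rule, take the histories at which it stops. The parameters are the arrival times, and $\int W\dd\mu$ is the probability of stopping.
\item For a set of times determined by the past, take the histories ending at such a time. The parameters are the arrival times and the duration, and $\int W\dd\mu$ is the expected length of the set.
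\end{itemize}
Concatenating two families, and discarding the results that repeat an item, corresponds to convolution under $(t,J)(t',J')=(t+t',J\cup J')$ for disjoint $J,J'$. This product is commutative. Its unit $1$ is the point mass at $(0,\emptyset)$. If $z_k$ is the point mass at $(0,\{k\})$ and $\mu$ encodes a set of times, then $\mu z_k$ encodes the arrival of $k$ during that set.

Write $\mu\preceq\mu'$ if $\int W\dd(\xi\mu)\le\int W\dd(\xi\mu')$ for every nonnegative measure $\xi$ not involving item $0$. This relation is preserved by sums and by multiplication by such measures. Any stopping rule can be started afresh after a given history, and it then stops with conditional probability at most one. Thus, for the measure $\mu$ of a stopping rule,
\begin{equation}\label{eq:stop}
\mu\preceq1,\qquad\text{and also }1\preceq\mu\text{ if the rule always stops by time }\tau_0 .
\end{equation}

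\emph{Step 2: Proof of (i).} Start from state $r$. Let $\mathsf L_r$ encode the low times, and $\mathsf Q_r$ the low times that precede the first cheap arrival at a low time. Put $\Gamma=\sum_{k\text{ cheap}}z_k\mathsf L_{\ell_k}$ and $Z=z_0+\sum_{k\text{ cheap}}z_k$. Splitting at that arrival and using \eqref{eq:stop},
\begin{equation}\label{eq:LQ}
\mathsf L_r=\mathsf Q_r(1+\Gamma),\qquad \mathsf Q_rZ\preceq1 .
\end{equation}
If $r'\ge r\ge b$, a process started at $r'$ must pass through $r$ before any low time. Splitting at this passage gives $\mathsf L_{r'}\preceq\mathsf L_r$ by \eqref{eq:stop}. It remains to prove $\mathsf L_{\ell_*}\preceq\mathsf L_r$ for $r<b$.

Run the process from $r$ until a cheap item arrives, item $0$ arrives, or an expensive item lifts the state above $b$. Let $\mathsf q$ encode the times before this stop, all of which are low. Let $\mathsf B_i$ encode stopping at the expensive item $i$, and put $\mathsf B=\sum_i\mathsf B_i$. By \eqref{eq:stop}, $1\preceq\mathsf B+\mathsf qZ$. If $\mathsf B_i\neq0$, then $b<\ell_i\le\ell_*$, so $\mathsf L_{\ell_*}\preceq\mathsf L_{\ell_i}$. Commutativity and \eqref{eq:LQ} now give
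\[
\mathsf L_{\ell_*}\preceq(\mathsf B+\mathsf qZ)\mathsf L_{\ell_*}
=\mathsf B\mathsf L_{\ell_*}+\mathsf q(1+\Gamma)\,\mathsf Q_{\ell_*}Z
\preceq\sum_i\mathsf B_i\mathsf L_{\ell_i}+\mathsf q(1+\Gamma)=\mathsf L_r .
\]

\emph{Step 3: Proof of (ii).} Let $\mathsf D$ encode all times before the first cheap arrival. Then $1\preceq\mathsf DZ$, so $\mathsf Q_{r'}\preceq\mathsf D\,\mathsf Q_{r'}Z\preceq\mathsf D$. By Step 2, $\mathsf L_{\ell_k}\preceq\mathsf L_r$ for every cheap $k$. Hence
$\mathsf L_{r'}=\mathsf Q_{r'}+\mathsf Q_{r'}\Gamma\preceq\mathsf D+\mathsf Q_{r'}Z\mathsf L_r\preceq\mathsf D+\mathsf L_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
We begin in a slightly more general setting. The time interval is arbitrary. Independently for each $i$, item $i$ is either absent or arrives at a uniform time independent of its quantile. Let $g_i$ and $\bar g_i$ be its probabilities per unit time of arriving cheap and expensive. Let $\Delta_s$ be the time from $s$ to the next cheap arrival or the end, and put $\Theta=\E\int\one\{s\text{ low}\}\Delta_s\dd s$. A subscript $i$ on $L$ or $\Theta$ means that item $i$ is deleted. Then
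\begin{equation}\label{eq:three}
G=\sum_ig_iL_i,\qquad L\le L_i+\bar g_i\Theta_i,\qquad\sum_ig_i\Theta_i\le L .
\end{equation}
The equality holds because item $i$ has no effect before it arrives. For the first inequality, condition on all quantiles, on the arrival time of $i$, and on the history until then. Apply Lemma~\ref{lm:mono} to the remaining items. Accepting $i$ when it is cheap does not increase the expected low time. Accepting it when it is expensive can happen only at a low time $s$, and adds at most the conditional mean of $\Delta_s$. For the last inequality, $g_i\Theta_i$ is the expected amount of low time at which the next cheap arrival is $i$. In particular,
\begin{equation}\label{eq:crude}
G\ge\Big(\sum_ig_i-1\Big)L\qquad\text{whenever all }\bar g_i\le1 .
\end{equation}

We return to the original setting and use \eqref{eq:crude} to bound $\Theta$. Let $S(\delta)=\prod_i(1-\delta p_i)$ and $\psi(\delta)=\E\int\one\{s\text{ low},\ \Delta_s>\delta\}\dd s$. Conditioning on no cheap arrival in $(s,s+\delta]$ affects the arrivals before $s$ in the same way as conditioning on none in $(1-\delta,1]$. The latter yields an instance on $[0,1-\delta]$ with
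\[
g_i=\frac{p_i}{1-\delta p_i},\qquad\bar g_i=\frac{1-p_i}{1-\delta p_i}\le1 .
\]
Mark the quantities of this instance by a superscript $\delta$. Then $\psi(\delta)=S(\delta)L^\delta$. The function $\psi$ is nonincreasing, and the part of its decrease caused by a cheap arrival at $s+\delta$ has density $S(\delta)\sum_ig_iL_i^\delta=S(\delta)G^\delta$. So \eqref{eq:crude} gives $-\psi'\ge(-S'/S-1)\psi$ almost everywhere. Since $\psi(0)=L$, we obtain $\psi(\delta)\le LS(\delta)e^\delta$.

Let $I=\int_0^1S(\delta)e^\delta\dd\delta$. As $S(x+y)\le S(x)S(y)$, we have
\[
I=w(v)+\int_0^1e^x\int_x^1S(\delta)\dd\delta\dd x\le w(v)(1+I).
\]
Thus $\Theta=\int_0^1\psi\le L/(\nu-1)$. In the same way $\Theta_i\le L_i/(\nu_i-1)$, where $\nu_i\ge\nu/2>1$. Substituting into \eqref{eq:three}, with $g_i=p_i$ and $\bar g_i=1-p_i$, gives
\[
G\ge\Big(\lambda-\sum_i\frac{p_i(1-p_i)}{\nu_i-p_i}\Big)L .
\]
By Lemma~\ref{lm:weights} and $\nu>2$, we have $\nu_i-p_i\ge(1-p_i)\nu$. The same lemma then yields
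\[
\sum_i\frac{p_i(1-p_i)}{\nu_i-p_i}\le\sum_i(1-p_i)\omega_i\Big(1+\frac1{\nu_i-p_i}\Big)\le\lambda+1-\nu+\frac1\nu .\qedhere
\]
\end{proof}

\subsection{The Policy and Its Expected Cost}\label{sec:policy}

Set
\[
\Omega=\OPT_n/n,\qquad P=n^4\Omega,\qquad\varepsilon=n^{-0.9},\qquad w_0=\tfrac{23}{108},\qquad\Lambda(u)=\frac1{w(u)}-1-w(u).
\]
Define $u_0$ by $w(u_0)=w_0$, and let $\Lambda_0=\Lambda(u_0)\in(3,4)$. Items with quantile at most $u_0$ are \emph{final}: the first one to arrive is bought for the whole remaining horizon. All other contracts have lengths in $[\varepsilon,1/3]$. We choose them with a value function $V$ computed as if cheap items arrived at rate $\Lambda$. Its existence follows from a fixed-point argument, given in Appendix~\ref{app}.

\begin{lemma}\label{lm:V}
There is a positive, strictly decreasing, convex function $V$ on $[0,1/3]$ with $V(0)=P$ and $-V'(r)=\Psi(V(r))$, where
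\begin{align*}
\Psi(x)&=\frac{V(1/3)}{w_0}+\Lambda_0\big(x-V(1/3)\big)+\int_{u_0}^1(x-C(u))_+\dd\Lambda(u),\\
C(u)&=\min_{\varepsilon\le\ell\le1/3}\{\ell h(u)+V(\ell)\}\qquad(u>u_0).
\end{align*}
\end{lemma}

For $u>u_0$, our policy accepts quantile $u$ in state $r$ if $C(u)\le V(r)$, and takes $\ell(u)$ to be the largest minimizer in $C(u)$. For $u\le u_0$, put $a(u)=\ell(u)=\infty$ and $C(u)=0$. This policy is stationary, because $C$ is nondecreasing, $\ell$ is nonincreasing, and $V(\ell(u))\le C(u)$ for $u>u_0$.

\begin{lemma}\label{lm:cost}
Start the policy in state $r_0\le1/3$. Let $c$ be the sum of $\ell(u)h(u)$ over its non-final purchases, and $\zeta$ the time it spends in state $0$. Then $\E c+P\,\E\zeta\le V(r_0)$.
\end{lemma}
\begin{proof}
Let $\tau$ be the time of the first final arrival, or $1$ if there is none. Then $\E\tau=w_0$. Put $V(\infty)=0$. Following $V(Y_s)$ along a path gives
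\[
c+\Psi(P)\zeta=V(r_0)+\int_0^\tau\Psi(V(Y_s))\dd s-\sum_{\text{arrivals }(s,u)}\big(V(Y_{s-})-C(u)\big)_+-V(Y_\tau).
\]
For $V(1/3)<y<P$, let $v_y=\max\{u:C(u)\le y\}\ge u_0$ and $b_y=V^{-1}(y)$. The maximum exists because $h$ is left-continuous. The pair $(v_y,b_y)$ is compatible; denote its quantities from Proposition~\ref{prop:rate} by $L_y$ and $G_y$.

Since $\Psi(x)=V(1/3)/w_0+\int_{V(1/3)}^x\Lambda(v_y)\dd y$, the time integral has mean $V(1/3)+\int_{V(1/3)}^P\Lambda(v_y)L_y\dd y$. Writing $(V-C)_+=\int\one\{C\le y\le V\}\dd y$, the sum has mean $V(1/3)\Prob[\tau<1]+\int_{V(1/3)}^PG_y\dd y$. Finally, $\E V(Y_\tau)\ge V(1/3)\Prob[\tau=1]$. The lemma follows from $G_y\ge\Lambda(v_y)L_y$ and $\Psi(P)\ge P$.
\end{proof}

\section{Competitive Ratio Upper Bound for OSCC}\label{sec:upper}

\begin{theorem}\label{thm:C}
We have $R_n^C\le e+O(\ln\ln n/\ln n)$.
\end{theorem}

We bound $V$ in Section~\ref{sec:flow}, obtain the initial coverage in Section~\ref{sec:start}, and combine the two in Section~\ref{sec:glue}.

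\subsection{Upper Bounding the Value Function}\label{sec:flow}

Let $c_{\rm fin}$ be the mean of $(1-s)h(u)$, where $s$ and $u$ are the time and quantile of the first final item; this quantity is zero if there is no final item.

\begin{lemma}\label{lm:flow}
For every $r_0\in[\varepsilon,1/3]$,
\[
V(r_0)+c_{\rm fin}\le r_0|V'(r_0)|+e\int_{\{ew>r_0\}}w\dd h .
\]
\end{lemma}
\begin{proof}
Let $N(r)=r-r^2-r^3/4$, which increases from $0$ to $w_0$ on $[0,1/3]$. For $u>u_0$ with $ew(u)>r_0$, set
\[
y(u)=\frac{w(u)}{1+w(u)^2},\qquad\hat\ell(u)=\min\{ew(u),1/3\}.
\]
Then $y\dd\Lambda=-\mathrm dw/w$. Also $y(u)\le N(\hat\ell(u))$, because $N(r)\ge23r/36$ and $N(1/3)=w_0$. One may think of $N(r)$ as the time spent below state $r$, and of $y(u)$ as the time during which quantile $u$ is acceptable.

Put $r(t)=\max\{r_0,N^{-1}(t)\}$ and integrate $|V'(r(t))|=\Psi(V(r(t)))$ over $t\in[0,w_0]$. For $u$ as above and $t\le y(u)$, bound $(V(r(t))-C(u))_+$ from below by $V(r(t))-V(\hat\ell(u))-\hat\ell(u)h(u)$. Otherwise bound it by $0$. Writing differences of $V$ as integrals of $|V'|$, we obtain
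\[
N(r_0)|V'(r_0)|+\int_{r_0}^{1/3}N'|V'|\dd r\ \ge\ V(1/3)+\int_{r_0}^{1/3}\Upsilon|V'|\dd r-\int h\,\hat\ell\,y\dd\Lambda,
\]
where the last integral is over the same set of $u$, and
\[
\Upsilon(r)=\Lambda_0N(r)+\int_{r/e}^{w_0}\min\Big\{N(r),\frac x{1+x^2}\Big\}\Big(1+\frac1{x^2}\Big)\dd x
\]
is the upward flow across $r$. The following elementary estimate is proved in Appendix~\ref{app}.

\begin{claim}\label{cl:flow}
$\Upsilon(r)\ge1+N'(r)$ for $0<r\le1/3$.
\end{claim}

It follows that $V(r_0)\le r_0|V'(r_0)|+\int h\hat\ell y\dd\Lambda=r_0|V'(r_0)|+\int\hat A\dd h$. Here $\hat A(v)=0$ if $ew(v)\le r_0$, and otherwise
\[
\hat A(v)\le\int_0^{\min\{w(v),w_0\}}\min\{ex,1/3\}\frac{\mathrm dx}x\le\min\Big\{ew(v),\ \frac{2+\ln(23/36)}3\Big\}\le\min\{ew(v),\,0.52\}.
\]

It remains to add the final contract. Given the quantiles, the first final item is uniform among the $K_{u_0}$ final items and independent of its arrival time. Hence $c_{\rm fin}=\int_{[0,u_0)}A_{\rm fin}\dd h$, where
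\[
A_{\rm fin}(v)=\E\frac{K_{u_0}-K_v}{K_{u_0}+1}=1-\E\frac{K_v+1}{K_{u_0}+1}.
\]
Condition on the set of items that are cheap at level $v$. The conditional mean of $(K_v+1)/(K_{u_0}+1)$ increases with this set, while $1/(K_v+1)$ decreases. An increasing and a decreasing function of independent bits are negatively correlated \citep{Harris}, so $w_0\le(1-A_{\rm fin}(v))w(v)$. For $v<u_0$ we conclude that
\[
\hat A(v)+A_{\rm fin}(v)\le1.52-\frac{w_0}{w(v)}\le2\sqrt{ew_0}-\frac{w_0}{w(v)}\le ew(v),
\]
using $ew_0>0.578>0.76^2$.
\end{proof}

The boundary term $r_0|V'(r_0)|$ will be small for a random $r_0$, by the next bound.

\begin{lemma}\label{lm:Veps}
$V(\varepsilon)=O(\Omega\ln\ln n)$.
\end{lemma}
\begin{proof}
Let $\Delta(r)=V(r)-V(2\varepsilon)$, and take $u$ with $12\le nu\le n/2$. Lemma~\ref{lm:opt} gives $u>u_0$, $\Lambda(u)-\Lambda_0\ge nu/2$, and $h(u)\le\OPT_n/m(u)\le3nu\Omega$. Using the length $2\varepsilon$ in $C$, we get $-\Delta'(r)\ge\frac{nu}2(\Delta(r)-6\varepsilon nu\Omega)$. With $nu=4x/\varepsilon$, this integrates to
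\[
\Delta(r+\varepsilon/2)\le e^{-x}\Delta(r)+24x\Omega .
\]
Start from $\Delta(0)\le n^4\Omega$ and apply this first with $x=4\ln n$ and then with $x=\ln\ln n$. We obtain $\Delta(\varepsilon)=O(\Omega\ln\ln n)$. Convexity gives $\varepsilon|V'(2\varepsilon)|\le\Delta(\varepsilon)$. Since $nw\le2m$ wherever $ew>\varepsilon$, Lemma~\ref{lm:flow} gives $V(2\varepsilon)\le2\Delta(\varepsilon)+2e\Omega$.
\end{proof}

\subsection{Covering the First Steps}\label{sec:start}

\begin{lemma}\label{lm:start}
For $5\le B\le\sqrt n$, there is an OSCC algorithm that covers the first $B$ steps with
\[
A(v)\le\big(1+O(B^2/n)\big)\min\Big\{e\,\frac{1-v}v,\ 2B+1\Big\}.
\]
\end{lemma}
\begin{proof}
Compare sampling labels with and without replacement. The first $B$ quantiles have joint density at most $n^B(n-B)!/n!=1+O(B^2/n)$, so we may assume that they are i.i.d.\ uniform.

Let $\chi(u)=\max\{2,1/u\}$. For $r\ge1$, define $c_r$ by $\int_0^{c_r}\min\{r+2,\chi(u)\}\dd u=2$. Explicitly, $c_r=1-\frac12\ln\frac{r+2}2$ for $r\le3$ and $c_r=e/(r+2)$ for $r\ge4$. Put $\ell(u)=1+\#\{r\ge1:u<c_r\}$. We have
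\begin{equation}\label{eq:chi}
\chi(u)\ell(u)\le e/u^2 .
\end{equation}
For $u\le1/2$, this follows from $c_r\le e/(r+2)$. For $u>1/2$, it follows from $c_1<0.8$, $c_2<0.66$, $c_3<0.55$ and $c_4<0.5$.

Let the state $r$ be the number of steps already covered, counting from the current one. Accept every item in state $0$. In state $r\ge1$, accept quantile $u$ with probability $\min\{1,(\chi(u)-r-1)_+\}$. An accepted item is bought for $\ell(u)$ steps. This exceeds $r$, because $1/(r+1)<c_r$.

Give weight $2$ to state $0$ and weight $1$ to each other state. The weighted acceptance probabilities of $u$ in states $0,\dots,r$ sum to $\min\{r+2,\chi(u)\}$. The net weighted flow from $\{0,\dots,r-1\}$ to $\{r,r+1,\dots\}$ equals the flow of purchases in states at most $r$ with $\ell(u)>r$, minus the weight of state $r$. This is $2-1=1$ for every $r\ge1$. So the weights solve the balance equations with a unit source at $0$. The expected numbers of visits form the minimal nonnegative solution of these equations. Hence the expected density of purchases at quantile $u$ is at most $\chi(u)$, and \eqref{eq:chi} gives $A(v)\le e(1-v)/v$.

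Finally, cap lengths at $B$ and stop once the first $B$ steps are covered. At most one contract has length $B$. The shorter ones have expected total length at most $e/c_{B-1}=B+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:glue}

Let $\mathcal E$ be the event that every interval of length $x\ge\varepsilon$ contains at most $(1+n^{-0.01})nx$ of the times. Chernoff's bound, applied to intervals with endpoints in $\frac1n\mathbb Z$, gives $\Prob[\mathcal E^c]=O(n^{-2})$. The algorithm knows in advance whether $\mathcal E$ holds, and this event is independent of the sequence of prices. If it fails, we buy one-step contracts. This contributes $O(\OPT_n/n)$, since $\sum_i\E X_i\le n\OPT_n$.

On $\mathcal E$, draw $r_0\in[\varepsilon,n^{-0.6}]$ with density $1/(0.3\,r\ln n)$. Run the following two algorithms in parallel, buying at each step the longer of the two requested contracts.
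\begin{enumerate}
\item The algorithm of Lemma~\ref{lm:start} with $B=\lceil3nr_0\rceil$. It covers all steps with times up to $r_0+1/n$.
\item The policy of Section~\ref{sec:policy}, started at time $0$ in state $r_0$. A non-final purchase of length $\ell$ at time $s$ requests all steps with times in $[s,s+\ell+1/n]$. The first final item requests all remaining steps.
\end{enumerate}
If the current step is still uncovered, buy a one-step contract.

Such a forced purchase of item $i$ requires the state to have been $0$ for time $1/n$ just before $i$ arrives. This event is independent of $X_i$. By Lemmas~\ref{lm:cost} and~\ref{lm:Veps}, its probability is at most $nV(\varepsilon)/P=O(n^{-2})$. Forced purchases therefore cost $O(\OPT_n/n)$.

On $\mathcal E$, a non-final contract of length $\ell\ge\varepsilon$ uses at most $(1+O(n^{-0.01}))n\ell$ steps. The final contract has expected cost at most $(n+1)c_{\rm fin}$, because the time of step $t$ has mean $t/(n+1)$ and is independent of the sequence of quantiles. Lemmas~\ref{lm:cost}, \ref{lm:flow} and~\ref{lm:start} thus bound the cost of the two algorithms, given $r_0$, by $1+O(n^{-0.01})$ times
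\[
\Big[\,e\int_{\{ew>r_0\}}nw\dd h+e\int_{\{ew\le r_0\}}\frac{1-v}v\dd h(v)\Big]+nr_0|V'(r_0)|+\int_{\{ew>r_0\}}7nr_0\dd h .
\]
If $ew(v)>\varepsilon$, then $nw(v)\le m(v)+1\le(1+O(n^{-0.1}))m(v)$. If $ew(v)\le r_0$, then $nv+1\ge n^{0.6}$, and Lemma~\ref{lm:opt} gives $(1-v)/v\le(1+O(n^{-0.6}))m(v)$. So the bracket is at most $(e+O(n^{-0.1}))\OPT_n$.

We average the other two terms over $r_0$:
\[
\E\big[nr_0|V'(r_0)|\big]\le\frac{nV(\varepsilon)}{0.3\ln n},\qquad
\E\big[nr_0\one\{r_0<ew(v)\}\big]\le\frac{enw(v)\one\{ew(v)>\varepsilon\}}{0.3\ln n}=O\Big(\frac{m(v)}{\ln n}\Big).
\]
By Lemmas~\ref{lm:Veps} and~\ref{lm:opt}, together they contribute $O(\ln\ln n/\ln n)\OPT_n$. \qed

\section{Lower Bound for OSCC and Beyond Random Order}\label{sec:lower}

\begin{theorem}\label{thm:lower}
We have $\liminf_n\bar R_n^C\ge e$. Hence $\bar R_n^C$ and $R_n^C$ both converge to $e$.
\end{theorem}
\begin{proof}
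Fix $\gamma\in(0,e)$, an integer $k\ge1$ with $\delta:=\gamma-\gamma^2(k+1)/(ek)>0$, and $M\ge1$. Let the prices be i.i.d., equal to a uniform $U\in[0,1]$ if $U\le1/(2k)$, and to $M$ otherwise. Then $\OPT_n\le\ln n+1+2kM$.

Fix any algorithm. Let $Y_t$ be the number of steps from $t$ onward that are covered before step $t$, and let $c_t$ be the payment at step $t$. Put $\Phi(r)=\ln\max\{r+1,k\}$. For $r\ge1$,
\[
\E\sup_{\ell\ge0}\big\{\gamma\ln_+(\ell/r)-U\ell\big\}\le\gamma\,\E\ln_+\frac{\gamma}{eUr}=\frac{\gamma^2}{er}.
\]
Each price is at least its $U$, and $Y_{t+1}=\max\{Y_t,T_t\}-1$. If $Y_t=r\ge k$, the conditional mean of $c_t-\gamma(\Phi(Y_{t+1})-\Phi(Y_t))$ is therefore at least
\[
\gamma\ln\frac{r+1}r-\frac{\gamma^2}{er}\ge\frac\delta{r+1}.
\]
If $Y_t=r<k$, it is at least $-\gamma^2/(ek)\ge\delta/(r+1)-6$. Sum these inequalities until $Y_t+1$ first reaches $n/\ln^2n$, or over all steps if it never does. We obtain
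\[
\ALG_n+6\sum_{t\le n}\Prob[Y_t<k]\ge\min\Big\{\gamma\ln\frac n{k\ln^2n},\ \delta\ln^2n\Big\}=(\gamma-o(1))\ln n .
\]
If $Y_t<k$ and $t\le n-k$, the algorithm must buy during steps $t,\dots,t+k-1$. With probability at least $1/2$, all of these prices equal $M$. Thus $\sum_t\Prob[Y_t<k]\le k+2k\ALG_n/M$, and $\liminf_n\bar R_n^C\ge\gamma/(1+12k/M)$. Let $M\to\infty$ and then $\gamma\to e$.
\end{proof}

In the \emph{free-order} model, the algorithm adaptively chooses which item to observe next. The answer then depends on the benchmark.

\begin{corollary}
Consider OSDC and OSCC in free order. If the offline solution must use the order produced by the algorithm, the optimal ratios converge to $2$ and $e$, respectively. If it may use the best fixed order, both ratios are at least $n/2$.
\end{corollary}
\begin{proof}
For the first statement, the algorithm can use a random order, and the order is irrelevant on i.i.d.\ instances. For the second, let $X_1=1$ and let every other price be uniform on $\{0,n2^n\}$. With item $1$ first, the offline cost is less than $2$. An algorithm that starts with another item pays at least $n$ in expectation. If it starts with item $1$ and buys fewer than $n$ steps, it pays at least $n2^n$ with probability at least $2^{1-n}$. So every algorithm has expected cost at least $n$.
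\end{proof}

\section{Final Remarks}

Our random-order bounds are sharp in the limit, but they contain error terms. We have not proved that $R_n^D\le2$ and $R_n^C\le e$ for every $n$. One source of these terms is the passage from virtual times to discrete steps, so a discrete version of Proposition~\ref{prop:rate} would be a natural starting point. Our algorithms also use the full distributions. It would be interesting to know whether a few samples from each distribution suffice for the same constants.

\begin{thebibliography}{99}\small
\bibitem[Abels et~al.(2025)]{APS} A.~Abels, E.~Pitschmann, and D.~Schmand. Prophet inequalities over time. \emph{ACM Transactions on Economics and Computation}, 13(4), 2025.
\bibitem[Azar et~al.(2026)]{ABF} Y.~Azar, I.~Biran, and A.~Fiat. Multi choice min prophet. arXiv:2607.05085, 2026.
\bibitem[Chi and Perez-Salazar(2026)]{CPS} Q.~Chi and S.~Perez-Salazar. Online contract selection for continual coverage. arXiv:2605.16601, 2026.
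\bibitem[Correa et~al.(2021a)]{CFHOV} J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld. Posted price mechanisms and optimal threshold strategies for random arrivals. \emph{Mathematics of Operations Research}, 46(4):1452--1478, 2021.
\bibitem[Correa et~al.(2021b)]{CSZ} J.~Correa, R.~Saona, and B.~Ziliotto. Prophet secretary through blind strategies. \emph{Mathematical Programming}, 190:483--521, 2021.
\bibitem[Disser et~al.(2020)]{Disser} Y.~Disser, J.~Fearnley, M.~Gairing, O.~G\"obel, M.~Klimm, D.~Schmand, A.~Skopalik, and A.~T\"onnis. Hiring secretaries over time: The benefit of concurrent employment. \emph{Mathematics of Operations Research}, 45(1):323--352, 2020.
\bibitem[Ehsani et~al.(2024)]{EHKS} S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla. Prophet secretary for combinatorial auctions and matroids. \emph{SIAM Journal on Computing}, 53(6):1641--1662, 2024.
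\bibitem[Esfandiari et~al.(2017)]{EHLM} H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh. Prophet secretary. \emph{SIAM Journal on Discrete Mathematics}, 31(3):1685--1701, 2017.
\bibitem[Harris(1960)]{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.
\bibitem[Hill and Kertz(1982)]{HK} T.~P. Hill and R.~P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. \emph{Annals of Probability}, 10(2):336--345, 1982.
\bibitem[Kallenberg(2005)]{Kal} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.
\bibitem[Livanos and Mehta(2024)]{LM} V.~Livanos and R.~Mehta. Minimization is harder in the prophet world. In \emph{Proceedings of SODA}, pages 424--461, 2024.
\bibitem[Moser(1956)]{Moser} L.~Moser. On a problem of Cayley. \emph{Scripta Mathematica}, 22:289--292, 1956.
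\bibitem[Perez-Salazar and Verdugo(2024)]{PV} S.~Perez-Salazar and V.~Verdugo. Optimal guarantees for online selection over time. arXiv:2408.11224, 2024.
\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lm:weights}]
Let $S(s)=\prod_k(1-sp_k)$, and let $S_i$ omit the $i$-th factor. Put $w=1/\nu$, $w_i=\int_0^1S_i=1/\nu_i$, $J_i=\int_0^1sS_i(s)\dd s$ and $\omega_i=p_iJ_i/w$. Then $w_i=w+p_iJ_i$. Integrating $-S'=\sum_ip_iS_i$ against $s$ and against $1$ gives
\[
\sum_ip_iJ_i=w-S(1),\qquad\lambda w+\sum_ip_i^2J_i=1-S(1).
\]
The first identity gives $\sum_i\omega_i\le1$, and their difference gives $\sum_i(1-p_i)\omega_i=\lambda+1-\nu$.

Let $\xi=1/(K+1)$, where $K$ counts the cheap items other than $i$. Then $w_i=\E\xi\ge1/(\lambda+1)$ and $J_i=\E[\xi^2/(1+\xi)]$. Jensen's inequality and $\xi\le1$ give $w_i/(\nu_i+1)\le J_i\le w_i/2$. Hence $\omega_i=p_i/(w_i/J_i-p_i)\ge p_i/(\nu_i+1-p_i)$ and $w\ge(1-p_i/2)w_i$.
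\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:V}]
Let $\mathcal K$ be the set of nonincreasing $(n+2)P$-Lipschitz functions on $[0,1/3]$ with value $P$ at $0$. It is convex, and compact in the uniform norm. For $V\in\mathcal K$, define $C$ and $\Psi$ with $V_+$ in place of $V$, so that
\[
\Psi(x)=(1+w_0)V(1/3)_++\Lambda_0x+\int_{u_0}^1(x-C(u))_+\dd\Lambda(u).
\]
This function is increasing and Lipschitz, and $0<\Psi(P)\le(n+2)P$. The solution of $\tilde V'=-\Psi(\tilde V)$ with $\tilde V(0)=P$ cannot reach the zero of $\Psi$. It is therefore strictly decreasing and convex, and it lies in $\mathcal K$. The map $V\mapsto\tilde V$ is continuous, so Schauder's theorem gives a fixed point $V$. If $V(1/3)\le0$, then $\Psi(0)=0$ and $V$ could not reach $0$, a contradiction. Hence $V>0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:flow}]
Write $N=N(r)$, and let $z\in(0,1)$ solve $z/(1+z^2)=N$. Then $r/e<N\le z\le r$, where the last inequality holds because $N\le r/(1+r^2)$. Splitting the integral in $\Upsilon$ at $z$ gives
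\[
\Upsilon(r)\ge N\Big(\frac1z-1-z\Big)+\ln\frac{ez}r .
\]
This is an equality if $z\le w_0$. If $z>w_0$, it follows from $N(1+x^{-2})\ge1/x$ on $[w_0,z]$. Now $N(1/z-1-z)=1-N-2Nz$, and $\ln(z/N)=\ln(1+z^2)\ge Nz$. Thus
\[
\Upsilon(r)\ge2+\ln(N/r)-N-Nr .
\]
Put $x=r+r^2/4\le13r/12\le13/36$. Then
\[
\ln(N/r)=\ln(1-x)\ge-x-\frac{x^2}2-\frac{x^3}{3(1-x)}\ge-r-\frac{3r^2}4-r^3\Big(\frac14+\frac1{96}+\frac23\Big)\ge-r-\frac{3r^2}4-r^3 .
\]
Since $N+Nr\le r-5r^3/4$, we obtain $\Upsilon(r)\ge2-2r-3r^2/4=1+N'(r)$.
\end{proof}

\end{document}
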